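\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{subcaption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\title{Two-terminal reliability polynomials with a zero far from the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct networks of bounded degree with $m$ edges whose two-terminal reliability polynomial has a zero of modulus $m^{\Omega(1)}$, and deduce that the zeros for simple networks of bounded degree are dense in $\CC$. This settles a problem left open by Brown and DeGagn\'e. We also determine the closure of the set of real zeros.
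\end{abstract}

\maketitle

\section{Introduction}
A \textbf{network} is a connected loopless graph $G=(V,E)$ with two distinct vertices $s$ and $t$, called its \textbf{terminals}. Parallel edges are allowed, and a network without them is \textbf{simple}. A set $A\subset E$ is \textbf{connecting} if it contains a path from $s$ to $t$. The \textbf{two-terminal reliability polynomial} of $G$ is
$$R_G(p)=\sum_{A\text{ connecting}}p^{\abs{A}}(1-p)^{\abs{E}-\abs{A}}.$$
For $p\in[0,1]$, it is the probability that the terminals can communicate when each edge works independently with probability $p$. Its study goes back to Moore and Shannon \cite{MS56}, and Colbourn's book \cite{C87} gives an account of the subject.

Work on the zeros began with the all-terminal polynomial, in which every pair of vertices has to communicate. Brown and Colbourn \cite{BC92} conjectured that its zeros lie in the disk $\abs{1-p}\leq 1$, and Royle and Sokal \cite{RS04} found counterexamples. Later results appear in \cite{BPR25,BM17,B26}.

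Brown and DeGagn\'e \cite{BD21} took up the two-terminal case. They proved that the closure of the set of zeros contains the disks $\abs{p}\leq 1$ and $\abs{1-p}\leq 1$. They also found zeros whose distance from $1$ approaches $1+\varphi$, where $\varphi=(1+\sqrt5)/2$. Their work left the following question open.

\begin{question}
\label{q:main}
Is there a constant $C$ such that every zero $p$ of every two-terminal reliability polynomial satisfies $\abs{p}\leq C$?
\end{question}

Jianu, D\u{a}u\c{s}, Dr\u{a}goi and Beiu \cite{JDDB22} record this as an open problem, and they expect the zeros to be bounded.

We show that the answer is no, even if the maximum degree is bounded. By contrast, Sokal \cite{S01} proved that the chromatic zeros of graphs of bounded degree lie in a bounded set.

\begin{theorem}
\label{thm:dense}
There is a constant $\Delta$ such that the zeros of $R_G$, as $G$ ranges over simple networks of maximum degree at most $\Delta$ and treewidth at most $4$, are dense in $\CC$.
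\end{theorem}

The zeros can grow polynomially in the size of the network.

\begin{theorem}
\label{thm:growth}
With the same $\Delta$, for every sufficiently large $m$ there is a simple network $G$ with at most $m$ edges and maximum degree at most $\Delta$ such that $R_G$ has a zero $p$ with $\abs{p}\geq m^{1/250}$.
\end{theorem}

We have not tried to optimize $\Delta$ or the exponent. Our last theorem shows that the exponent cannot exceed $1$, and that Question~\ref{q:main} has a positive answer on the real line.

\begin{theorem}
\label{thm:real}
If a network $G$ has $m$ edges, then every zero $p$ of $R_G$ satisfies $\abs{p}\leq 5m$. The closure of the set of real zeros of all two-terminal reliability polynomials is $[-\varphi,0]\cup[1,1+\varphi]$.
\end{theorem}

Our construction resembles Zhang's construction \cite{Z23} of hypergraph independence polynomials with a zero near the origin. He gives each edge a private vertex and sums over these vertices exactly. At a negative fugacity, a term that is otherwise negligible then dominates, and parity determines its sign. The non-connecting sets of a network are the independent sets of its hypergraph of $s$--$t$ paths. We give each vertex of a graph private edges to both terminals and sum over these edges. For large $\abs{p}$, the term in which all of them fail dominates, and it contributes a factor $-1$ for each component.

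Three ideas are borrowed. Theta graphs, and the use of added vertices to shift the number of colors, come from Sokal's proof \cite{S04} that chromatic zeros are dense. Bencs, Piombi and Regts \cite{BPR25} locate all-terminal zeros through Montel's theorem, and we use a quantitative form of that argument. The induction behind Theorem~\ref{thm:real} is modeled on that of Jackson and Sokal \cite{JS09} for the multivariate Tutte polynomial.

\section{The Counterexample}
It is convenient to move $p=\infty$ to the origin. For a network $G=(V,E)$, set
$$W_G(y)=y^{\abs{E}}R_G\left(1-\frac1y\right)=\sum_{A\text{ connecting}}(y-1)^{\abs{A}}.$$
Each zero $y\neq0$ of $W_G$ gives the zero $p=1-1/y$ of $R_G$. Summing $(y-1)^{\abs{A}}$ over all $A\subset E$ gives $y^{\abs{E}}$, so
\begin{equation}
\label{eq:complement}
y^{\abs{E}}-W_G(y)=\sum_{A\text{ not connecting}}(y-1)^{\abs{A}}.
\end{equation}

\begin{definition}
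Given a graph $G=(V,E)$ and an integer $M\geq1$, form the network $G^{[M]}$ by adding two new vertices $s,t$ and joining each vertex of $V$ to each of them by $M$ parallel edges.
\end{definition}

\begin{figure}[h]
\centering
\begin{subfigure}[b]{0.45\linewidth}
\centering
\begin{tikzpicture}
\path (0,-1.7) -- (0,1.7);
\draw[thick] (-1.6,0) -- (1.6,0);
\foreach \x in {-1.6,0,1.6} {\fill (\x,0) circle (0.08);}
\end{tikzpicture}
\caption{A path $G$.}
\end{subfigure}
\begin{subfigure}[b]{0.45\linewidth}
\centering
\begin{tikzpicture}
\path (0,-1.7) -- (0,1.7);
\draw[thick] (-1.6,0) -- (1.6,0);
\foreach \x in {-1.6,0,1.6} {
  \fill (\x,0) circle (0.08);
  \foreach \h in {-1.2,1.2} {
    \draw (\x,0) to[bend left=10] (0,\h);
    \draw (\x,0) to[bend right=10] (0,\h);
  }
}
\fill (0,1.2) circle (0.08);
\fill (0,-1.2) circle (0.08);
\node at (0,1.5) {$s$};
\node at (0,-1.5) {$t$};
\end{tikzpicture}
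\caption{The network $G^{[2]}$.}
\end{subfigure}
\end{figure}

The next two lemmas sum over the new edges and identify the dominant term.

\begin{lemma}
\label{lem:formula}
For every graph $G=(V,E)$ we have
$$W_{G^{[M]}}(y)=y^{\abs{E}+2M\abs{V}}-\sum_{A\subset E}(y-1)^{\abs{A}}\prod_{K}\left(2y^{M\abs{K}}-1\right),$$
where $K$ runs over the vertex sets of the components of $(V,A)$.
\end{lemma}
\begin{proof}
We use \eqref{eq:complement} and group the edge sets of $G^{[M]}$ by their intersection $A$ with $E$. Such a set is non-connecting exactly when no component $K$ of $(V,A)$ is joined to both terminals. Consider the choices for the new edges at $K$. Those with no edge to $s$ have total weight $y^{M\abs{K}}$, and so do those with no edge to $t$. Only the empty choice is counted twice, so $K$ contributes $2y^{M\abs{K}}-1$.
\end{proof}

Let $k(A)$ be the number of components of $(V,A)$, and put
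$$Z_G(y)=\sum_{A\subset E}(y-1)^{\abs{A}}(-1)^{k(A)}.$$

\begin{lemma}
\label{lem:limit}
If $Z_G(y_0)=0$ and $\abs{y_0}<1$, then $W_{G^{[M]}}$ has a zero that tends to $y_0$ as $M\to\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:formula}, $W_{G^{[M]}}\to-Z_G$ uniformly on compact subsets of the open unit disk. The limit is not identically zero, because $Z_G(1)=(-1)^{\abs{V}}$. The lemma follows from Hurwitz's theorem.
\end{proof}

We evaluate these sums by counting colorings, in the standard Fortuin--Kasteleyn way. Color the vertices of a graph with $q$ colors, and let the \textbf{weight} of a coloring be $y^j$, where $j$ is its number of monochromatic edges. Fix the colors on a set $T$ of vertices. Writing the factor of a monochromatic edge as $1+(y-1)$ and expanding, we find that the total weight of all extensions is
\begin{equation}
\label{eq:FK}
\sum_{A}(y-1)^{\abs{A}}q^{k_T(A)}.
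\end{equation}
Here $A$ runs over the edge sets that do not connect two differently colored vertices of $T$, and $k_T(A)$ counts the components that avoid $T$. The sum \eqref{eq:FK} is a polynomial in $q$ and $y$. We may therefore compute it for large integers $q$ and then substitute any value of $q$.

Two special cases matter to us. Taking $T=\emptyset$ and $q=-1$ gives $Z_G(y)$. Taking $T=\{s,t\}$ with two different colors and $q=1$ gives the right side of \eqref{eq:complement}.

The \textbf{theta graph} $\Theta_{\ell,b}$ consists of two \textbf{ends} joined by $b$ internally disjoint paths of length $\ell$. Below, $I$ is an identity matrix and $J$ is an all-ones matrix.

\begin{lemma}
\label{lem:theta}
Color $\Theta_{\ell,b}$ with $\kappa$ colors. Give each monochromatic edge the factor $F+D$ and each other edge the factor $F$. For fixed colors of the ends, the total weight is a polynomial in $\kappa$, $D$ and $F$. With $X=(1-F/D)^\ell$, its value at $\kappa=-1$ is $D^{\ell b}(2-X)^b$ if the ends have the same color, and $D^{\ell b}(1-X)^b$ otherwise.
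\end{lemma}
\begin{proof}
Since $J^2=\kappa J$, the weights of one path are the entries of
$$(DI+FJ)^\ell=D^\ell I+\frac{(D+\kappa F)^\ell-D^\ell}{\kappa}J.$$
The coefficient of $J$ is a polynomial, and it equals $D^\ell(1-X)$ at $\kappa=-1$. The weights of the $b$ paths multiply.
\end{proof}

We can already answer Question~\ref{q:main}.

\begin{corollary}
The zeros of two-terminal reliability polynomials are unbounded.
\end{corollary}
\begin{proof}
Let $G=\Theta_{\ell,b}$ with $\ell\geq2$ and $b=2^\ell$. Its ends can be colored alike in $\kappa$ ways and differently in $\kappa(\kappa-1)$ ways. Lemma~\ref{lem:theta} with $F=1$ and $D=y-1$ therefore gives
$$Z_G(y)=(y-1)^{\ell b}\left(2(1-x^\ell)^b-(2-x^\ell)^b\right),\qquad x=\frac{y-2}{y-1}.$$
This vanishes when $x^\ell=-\tau$, where $\tau=(2^{1/b}-1)^{-1}-1$. As $\ell\to\infty$ we have $\tau/2^\ell\to1/\log2$, so the non-real number $x=\tau^{1/\ell}e^{i\pi/\ell}$ tends to $2$. The corresponding zero $y=(x-2)/(x-1)$ of $Z_G$ is nonzero and tends to $0$. By Lemma~\ref{lem:limit}, the polynomials $W_{G^{[M]}}$ have nonzero zeros arbitrarily close to the origin.
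\end{proof}

\section{Bounded Degree}
The networks above have vertices of very large degree. To avoid them, we apply the construction repeatedly to theta graphs of bounded size, with new auxiliary vertices each time. We only need two terms of the Taylor expansion at $y=0$, so $M=2$ suffices. In this section, $\equiv$ denotes congruence modulo $y^2$. A \textbf{double edge} is a pair of parallel edges, and colorings with a monochromatic double edge can be ignored modulo $y^2$.

\begin{definition}
Each \textbf{gadget} $H_k$ is a graph with three distinguished vertices $u,v,z$. The gadget $H_0$ is a path $uu'v'v$, together with double edges from $z$ to $u'$ and $v'$. Given $H_k$ and an integer $b_k\geq2$, we build $H_{k+1}$ as follows.
\begin{enumerate}
\item Take $\Theta_{50,b_k}$, with ends $u'$ and $v'$. Add vertices $w$ and $z$, and join each vertex of the theta graph to both of them by double edges.
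\item Add vertices $u$ and $v$, and double edges $uu'$, $v'v$ and $wz$.
\item Replace each edge of the theta graph by a copy of $H_k$. The vertices $u,v$ of the copy are identified with the endpoints of the edge, and the vertex $z$ of the copy is identified with $w$.
\end{enumerate}
\end{definition}

Set $N=50\cdot5^{50}$ and $\Delta=2(N+1)^2$. We first check that the gadgets are sparse.

\begin{proposition}
\label{prop:basic}
Suppose that $b_j\leq5^{50}$ for all $j<k$. Then $H_k$ has at most $7(2N)^k$ edges and maximum degree at most $\Delta$. The degrees of $u$ and $v$ are at most $2$, and the degree of $z$ is at most $2N+2$. Moreover, $H_k$ has a tree decomposition of width at most $4$ with a bag containing $u,v,z$.
\end{proposition}
\begin{proof}
The gadget $H_0$ has five vertices and seven edges, and satisfies all the claims. We pass from $H_k$ to $H_{k+1}$. The theta graph has at most $N$ vertices and at most $N$ edges. If $H_k$ has $m\geq7$ edges, then $H_{k+1}$ has at most $Nm+4N+6\leq2Nm$ edges.

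In $H_{k+1}$, the vertices $u,v$ have degree $2$, and $z$ has degree at most $2N+2$. Each vertex of the theta graph has degree at most $2N+6$, and $w$ has degree at most $(2N+2)+N(2N+2)=\Delta$. All other vertices keep their degrees from $H_k$.

The theta graph has a tree decomposition of width $2$ with a bag containing $u'$ and $v'$. Add $w$ and $z$ to every bag, and attach the new bag $\{u,v,z,u',v'\}$ to the one containing $u'$ and $v'$. Each copy of $H_k$ meets the rest of the graph in three vertices that share a bag, so its decomposition can be attached there.
\end{proof}

Fix the colors of $u,v,z$ in $H_k$, with the color of $z$ different from the other two. Write $F_k$ for the total weight of the extensions when $u$ and $v$ have different colors, and $F_k+D_k$ for the total weight when they have the same color. By \eqref{eq:FK}, these are polynomials in $q$ and $y$. After setting $q=1$, we define $r_k=-F_k/D_k$. The next lemma says that $r_k(0)$ stays bounded while $r_k'(0)$ grows exponentially.

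\begin{lemma}
\label{lem:amplify}
The integers $b_k\in[2,5^{50}]$ can be chosen so that, for every $k\geq0$, the polynomial $D_k$ is nonzero at $(q,y)=(1,0)$, and
$$r_k\equiv\alpha_k+\beta_ky\qquad\text{with }3\leq\alpha_k\leq4\text{ and }\beta_k\geq3\cdot2^k.$$
\end{lemma}
\begin{proof}
We use $(q-1)\times(q-1)$ matrices indexed by the colors other than that of $z$, so $J^2=(q-1)J$. For $H_0$ we have $D_0I+F_0J\equiv((y-1)I+J)^3$. At $q=1$, this gives $D_0\equiv(y-1)^3$ and $F_0\equiv3(y-1)^2$. Hence $r_0\equiv3+3y$.

Suppose the claim holds for $k$, and put $b=b_k=\lfloor(1+\alpha_k)^{50}\rfloor-2$. Consider $H_{k+1}-\{u,v\}$, with the colors of $u',v',z$ fixed and the color of $z$ different from the other two. Let its total weight be $F'$ when $u'$ and $v'$ have different colors, and $F'+D'$ otherwise. Restoring the double edges $uu'$ and $v'v$ gives
$$D_{k+1}I+F_{k+1}J\equiv(J-I)(D'I+F'J)(J-I).$$
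At $q=1$, this yields
\begin{equation}
\label{eq:outer}
D_{k+1}\equiv D',\qquad F_{k+1}\equiv F'-2D'.
\end{equation}

We now compute $F'$ and $D'$. The vertex $w$ has $q-2$ available colors if $u'$ and $v'$ are colored alike, and $q-3$ otherwise. Once $w$ is colored, the theta graph must use the $\kappa=q-2$ colors that do not appear on $w$ or $z$. Each copy of $H_k$ then acts as an edge with factors $F_k+D_k$ and $F_k$. At $q=1$ we have $\kappa=-1$, so Lemma~\ref{lem:theta} gives
$$F'+D'\equiv-D_k^{50b}(2-X)^b,\qquad F'\equiv-2D_k^{50b}(1-X)^b,\qquad X=(1+r_k)^{50}.$$
Thus $D'\equiv(\eta-1)F'$, where
$$\eta=\frac12\left(\frac{X-2}{X-1}\right)^b.$$
At $y=0$ we have $X\geq4^{50}$ and $0<\eta<1/2$, so $F'$ and $D'$ do not vanish there. By \eqref{eq:outer}, neither does $D_{k+1}$, and
$$r_{k+1}\equiv2+\frac1{1-\eta}.$$
In particular, $3<\alpha_{k+1}<4$. By the chain rule,
$$\frac{\beta_{k+1}}{\beta_k}=\frac{\eta}{(1-\eta)^2}\cdot\frac{b}{X-2}\cdot\frac{X}{X-1}\cdot\frac{50}{1+\alpha_k},$$
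where $X$ and $\eta$ are evaluated at $y=0$. Since $b\leq X-2$, we have $\eta>1/(2e)>1/6$, so the first factor exceeds $6/25$. Since $b>X-3$, the second exceeds $9/10$. The third exceeds $1$, and the fourth is at least $10$. Therefore $\beta_{k+1}\geq2\beta_k$.
\end{proof}

To turn a large derivative into a zero, we use Landau's theorem in the following form, which follows from Schottky's theorem \cite[Chapter XII]{Co78} and Cauchy's estimate. There is an absolute constant $K>0$ such that, if $f$ is holomorphic on the disk $\abs{y}<\rho$, omits the values $0$ and $1$ there, and has $\abs{f(0)}\leq1$, then $\rho\abs{f'(0)}\leq K$.

\begin{lemma}
\label{lem:large}
For every $k\geq4$, there is a network with at most $16(2N)^k$ edges, maximum degree at most $\Delta$ and treewidth at most $4$ whose two-terminal reliability polynomial has a zero $p$ with $\abs{p}\geq2^k/(6K)-1$.
\end{lemma}
\begin{proof}
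Take $H_k$ from Lemma~\ref{lem:amplify}, set $s=z$, and add a vertex $t$. Join each of $u,v$ to each of $s,t$ by a double edge, and add a single edge $e=uv$. Call the resulting network $G$. By Proposition~\ref{prop:basic}, the networks $G$, $G-e$ and $G/e$ satisfy the bounds on size, degree and treewidth. We show that one of them has a large zero.

Give $s$ and $t$ different colors. Modulo $y^2$, the total weight for $G/e$ is $(q-2)(F_k+D_k)$, and the total weight for $G-e$ is $(q-2)(F_k+D_k)+(q-2)(q-3)F_k$. Setting $q=1$ and using \eqref{eq:complement}, we obtain
$$W_{G/e}\equiv D_k(1-r_k),\qquad W_{G-e}\equiv D_k(1+r_k).$$
Consider the rational function
$$f=(1-y)\frac{W_{G/e}}{W_{G-e}}\equiv(1-y)\frac{1-r_k}{1+r_k}.$$
Splitting the connecting sets according to whether they contain $e$ gives
$$W_G=W_{G-e}+(y-1)W_{G/e}=(1-f)W_{G-e}.$$
By Lemma~\ref{lem:amplify}, we have $f(0)\in[-3/5,-1/2]$, and none of $W_G$, $W_{G-e}$, $W_{G/e}$ vanishes at the origin. As $k\geq4$, we also have
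$$\abs{f'(0)}=\abs{f(0)+\frac{2\beta_k}{(1+\alpha_k)^2}}\geq\frac{6\cdot2^k}{25}-\frac35\geq\frac{2^k}{5}.$$

Let $\rho=6K/2^k$. If $\rho\geq1$, the required lower bound on $\abs{p}$ is at most $0$, and the zero $p=0$ will do. So assume $\rho<1$. If none of the three polynomials vanished on $\abs{y}<\rho$, then $f$ would be holomorphic on this disk and would omit $0$ and $1$. This contradicts Landau's theorem, since $\rho\abs{f'(0)}>K$. Hence one of them has a zero with $0<\abs{y}<\rho$, and $p=1-1/y$ is as required.
\end{proof}

For density inside the unit disk, we also need zeros close to $p=0$.

\begin{lemma}
\label{lem:small}
For every $j\geq2$, there is a series-parallel network of maximum degree $3$ whose two-terminal reliability polynomial has a zero in $(-2^{1-j},0)$.
\end{lemma}
\begin{proof}
Let $T_0$ be a single edge. To obtain $T_{j+1}$, place two copies of $T_j$ in parallel, and attach one edge in series at each terminal. Then
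$$R_{T_{j+1}}=p^2R_{T_j}(2-R_{T_j}).$$
By induction, $R_{T_j}$ is divisible by $p^{2j+1}$, and $R_{T_j}(p)\leq2^jp^{2j+1}<0$ for $p<0$.

Let $G$ consist of $T_j$ in parallel with a path of length $2j$. It has maximum degree $3$, and $R_G=p^{2j}+(1-p^{2j})R_{T_j}$. This is positive for negative $p$ close to $0$. At $p=-2^{1-j}$ we have $R_{T_j}(p)\leq-2p^{2j}$ and $1-p^{2j}>1/2$, so $R_G(p)<0$.
\end{proof}

Both theorems now follow by subdividing edges. As in \cite{BD21}, we use the fact that replacing every edge of a network $G$ by a copy of a network $H$ produces the polynomial $R_G(R_H(p))$. In particular, replacing every edge by a path of length $L\geq2$ produces $R_G(p^L)$. The new network is simple, and the bounds $\Delta$ on the degree and $4$ on the treewidth are preserved.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix $\rho>0$ with $\rho\neq1$. If $\rho>1$, use Lemma~\ref{lem:large} to choose zeros $p_1,p_2,\dots$ with $\abs{p_j}\to\infty$. If $\rho<1$, use Lemma~\ref{lem:small} to choose nonzero zeros with $\abs{p_j}\to0$. In both cases, $L_j=\lceil\log\abs{p_j}/\log\rho\rceil$ tends to infinity, and $\abs{p_j}^{1/L_j}\to\rho$.

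For large $j$, every $L_j$-th root of $p_j$ is a zero for a simple network of maximum degree at most $\Delta$ and treewidth at most $4$. These roots are equally spaced on a circle whose radius tends to $\rho$. So they accumulate at every point of modulus $\rho$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $k$ be the largest integer with $32(2N)^k\leq m$. Since $2N<2^{123}$, we have $2^k=\Omega(m^{1/123})$. Take the network from Lemma~\ref{lem:large} and subdivide each edge once. The result is simple, has at most $m$ edges, and has maximum degree at most $\Delta$. It has a zero of modulus $\Omega(m^{1/246})$, which exceeds $m^{1/250}$ for large $m$.
\end{proof}

\section{Real Zeros}
We now allow each edge $e$ its own parameter $p_e$, so that $R_G$ is a polynomial of degree at most one in each $p_e$. A network is \textbf{reduced} if every edge lies on a path from $s$ to $t$. Equivalently, the graph $G^+$ obtained by adding a new edge $e_0=st$ has no cut vertex. Discarding the edges and vertices that lie on no such path does not change $R_G$, so it suffices to study reduced networks. Put $\nu(G)=\abs{E}-\abs{V}+1$ and
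$$U=(-\infty,-\varphi]\cup[1+\varphi,\infty).$$
The map $p\mapsto1-p$ preserves $U$ and reverses signs on it. Every element of $U$ has modulus at least $\varphi$, and every real number of modulus at least $\varphi^2=1+\varphi$ lies in $U$.

\begin{lemma}
\label{lem:sign}
Let $G$ be a reduced network, and suppose that $p_e\in U$ for every edge $e$. Then $R_G\in U$, and
$$\sgn R_G=(-1)^{\nu(G)}\prod_{e\in E}\sgn p_e.$$
\end{lemma}
\begin{proof}
We induct on the number of edges. If there are at most two, then $R_G$ is $p_1$, $p_1p_2$ or $1-(1-p_1)(1-p_2)$, and the claim follows from the properties of $U$ just listed. So assume that $G^+$ has at least four edges.

Suppose first that $G^+$ is not both simple and $3$-connected. Then it is the union of two edge-disjoint subgraphs that have at least two edges each and share exactly two vertices $a,b$. Let $H$ be the one that does not contain $e_0$, viewed as a network with terminals $a,b$. Let $G'$ be obtained from $G$ by replacing $H$ with a single edge $ab$. Both $H$ and $G'$ are reduced and have fewer edges than $G$, and $\nu(G)=\nu(H)+\nu(G')$. Moreover, $R_G$ is the value of $R_{G'}$ when the new edge has parameter $R_H$. The claim follows by applying the induction hypothesis to $H$ and then to $G'$.

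Suppose next that $G^+$ is simple and $3$-connected. For any edge $e$ of $G$, both $G/e$ and $G-e$ are reduced networks, and
$$R_G=p_eR_{G/e}+(1-p_e)R_{G-e}.$$
We have $\nu(G/e)=\nu(G)$ and $\nu(G-e)=\nu(G)-1$. By induction, both terms have the required sign and modulus at least $\varphi^2$. So does their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For the first claim, we may assume that $G$ is reduced. Substitute $p_e=1/w_e$ and write
$$Q(w)=R_G\cdot\prod_{e\in E}w_e=\sum_{B\subset E}c_B\prod_{e\in B}w_e.$$
As $\pm3\in U$, Lemma~\ref{lem:sign} shows that $(-1)^{\nu(G)}Q(w)>0$ for all $w\in\{\pm1/3\}^E$. Over these points, the average of $Q$ is $c_\emptyset$, and the average of $Q\cdot\prod_{e\in B}\sgn w_e$ is $3^{-\abs{B}}c_B$. Hence $c_\emptyset\neq0$ and $\abs{c_B}\leq3^{\abs{B}}\abs{c_\emptyset}$. For a complex number $p$ with $\abs{p}>5m$, we conclude that
$$\abs{\frac{R_G(p)}{c_\emptyset p^m}-1}\leq\left(1+\frac3{\abs{p}}\right)^m-1<e^{3/5}-1<1.$$
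Thus $R_G(p)\neq0$.

Let $\mathcal C$ be the closure of the set of real zeros. There are no zeros in $U$ by Lemma~\ref{lem:sign}, and none in $(0,1]$, where $R_G$ is a positive probability. So $\mathcal C\subset[-\varphi,0]\cup[1,1+\varphi]$.

For the reverse inclusion, recall that if $H$ is a network and $R_H(p)$ is a zero for some network, then so is $p$. Two edges in parallel have polynomial $2p-p^2$, and two in series have polynomial $p^2$. Hence $2$ and $-\sqrt2$ are zeros. Let $k$ be odd and $L\geq1$. Placing $L$ bundles of $k$ parallel edges in series gives $(1+(p-1)^k)^L$, and placing $L$ paths of length $k$ in parallel gives $1-(1-p^k)^L$. Setting these equal to $2$ and $-\sqrt2$, respectively, yields the zeros
$$1+\left(2^{1/L}-1\right)^{1/k}\qquad\text{and}\qquad-\left((1+\sqrt2)^{1/L}-1\right)^{1/k}.$$
The odd roots of a positive sequence tending to $0$ accumulate at every point of $[0,1]$. Therefore $[-1,0]\cup[1,2]\subset\mathcal C$.

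Finally, suppose that $[-\gamma,0]\cup[1,1+\gamma]\subset\mathcal C$ for some $\gamma\geq1$, and put $\gamma'=\sqrt{1+\gamma}$. The polynomial $p^2$ maps $[-\gamma',-1]$ homeomorphically onto $[1,1+\gamma]$, and $2p-p^2$ maps $[2,1+\gamma']$ homeomorphically onto $[-\gamma,0]$. Pulling back the zeros in these intervals gives $[-\gamma',0]\cup[1,1+\gamma']\subset\mathcal C$. Starting from $\gamma=1$, the iterates of $\gamma\mapsto\sqrt{1+\gamma}$ converge to $\varphi$, which completes the proof.
\end{proof}

\end{document}
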